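# Wintgen ideal submanifolds with integrable canonical distribution: a short proof by counting spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Ma and Wang proved that an umbilic-free Wintgen ideal submanifold with integrable canonical distribution is locally Möbius equivalent to a cone, a cylinder or a rotational submanifold over a super-minimal surface. We give a short, self-contained proof in all dimensions $m\ge3$ and all codimensions. One Codazzi identity leads to two families of spheres, each orthogonal to the other. A dimension count shows that their linear spans are orthogonal complements in Lorentz space. The three types of such a pair give the three cases of the theorem.

## 1. Introduction

Let $f:M^m\to\mathbb R^n$, $n=m+p$, be an immersion with second fundamental form $\alpha$ and mean curvature vector $H$. Let $\beta=\alpha-\langle\cdot,\cdot\rangle H$ be the trace-free part of $\alpha$.

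The immersion is *Wintgen ideal* if it attains equality everywhere in the DDVV inequality, which was conjectured in [DDVV] and proved in [GT] and [Lu]. By Ge and Tang [GT], equality at a non-umbilic point means that there are an orthonormal tangent basis $e_1,\dots,e_m$, orthonormal normal vectors $\nu_1,\nu_2$, and $\mu\neq0$ such that

$$
\beta(e_1,e_2)=\mu\nu_1,\qquad \beta(e_1,e_1)=-\beta(e_2,e_2)=\mu\nu_2,\qquad \beta(e_a,\cdot)=0\quad(a\ge3).\tag{1}
$$

If there are no umbilics, $E=\ker\beta$ is a smooth distribution of rank $m-2$. Its orthogonal complement $D=\operatorname{span}\{e_1,e_2\}$ is the *canonical distribution*. Rotating $e_1,e_2$ rotates $\nu_1,\nu_2$ through twice the angle, so (1) holds for every orthonormal basis of $D$, with suitable $\nu_1,\nu_2$.

As in [LMW], a surface in a space form is *super-minimal* if it is minimal and its curvature ellipses are circles.

Write $\mathbb H^k=\mathbb R^{k-1}\times\{r>0\}$ for the half-space model of hyperbolic space, and consider the following three maps $\Theta:Q_1\times Q_2\to\mathbb R^n$.

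| | $Q_1\times Q_2$ | splitting $(x,y)$ of $\mathbb R^n$ | $\Theta$ | image $\Omega$ |
|---|---|---|---|---|
| (i) | $\mathbb S^{p+2}\times\mathbb H^{m-2}$ | $\mathbb R^{p+3}\times\mathbb R^{m-3}$ | $(\omega,(y,r))\mapsto(r\omega,y)$ | $x\ne0$ |
| (ii) | $\mathbb R^{p+2}\times\mathbb R^{m-2}$ | $\mathbb R^{p+2}\times\mathbb R^{m-2}$ | identity | $\mathbb R^n$ |
| (iii) | $\mathbb H^{p+2}\times\mathbb S^{m-2}$ | $\mathbb R^{p+1}\times\mathbb R^{m-1}$ | $((x,r),\omega)\mapsto(x,r\omega)$ | $y\ne0$ |

Each is a conformal diffeomorphism onto $\Omega$: in (i) and (iii) the Euclidean metric pulls back to $r^2$ times the product metric. For a surface $u$ in $Q_1$, the immersion $\Theta\circ(u\times\mathrm{id})$ is called the *cone*, the *cylinder* or the *rotational submanifold* over $u$, respectively.

**Theorem** (Li–Ma–Wang [LMW]). *Let $f:M^m\to\mathbb R^{m+p}$, $m\ge3$, be a Wintgen ideal submanifold without umbilic points. If $D$ is integrable, then near every point $f$ is Möbius equivalent to*

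*(i) a cone over a super-minimal surface in $\mathbb S^{p+2}$, or*

*(ii) a cylinder over a super-minimal surface in $\mathbb R^{p+2}$, or*

*(iii) a rotational submanifold over a super-minimal surface in $\mathbb H^{p+2}$.*

### Previous work

The proof in [LMW] uses the Möbius moving frame, with the Möbius metric, the Möbius form and the Blaschke tensor. It computes connection and curvature forms, modifies the frame, and differentiates again to verify that a certain subspace of Lorentz space is constant. A differential equation for an auxiliary function separates the three cases.

In the same framework, Ma and Xie [MX] showed that the mean curvature spheres of any umbilic-free Wintgen ideal submanifold are constant exactly along $E$. Xie, Li, Ma and Wang [XLMW] extended the reduction theorem to the case where $D$ generates a larger integrable distribution. We do not reprove that extension.

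Another possible route uses a theorem of Dajczer, Florit and Tojeiro [DFT], which classifies submanifolds carrying a Dupin principal normal with umbilical conullity. Step 1 below verifies its hypotheses, but quoting it would only move the main difficulty into the citation. Tojeiro [T] reproved that theorem by showing that the metric is conformal to a product metric and applying a conformal version of Moore's decomposition theorem.

### What is new

The contribution is the proof. As in [LMW], the three cases come from a pair of orthogonal subspaces of Lorentz space. Here these subspaces are defined as the spans of two families of spheres. They are therefore constant by definition, and a dimension count replaces the structure equations.

The only compatibility conditions used are one Euclidean Codazzi identity and one equality of mixed partial derivatives. Unlike [LMW], we need no Möbius frame, Blaschke tensor or curvature computation. Unlike the route through [DFT] or [T], we need no decomposition theorem for the metric or the immersion. We do not even need to show that the leaves of $E$ are umbilical, and $m=3$ requires no separate argument.

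The idea of taking the spans of two orthogonal families comes from Moore's lemma on product immersions [M] and from the classical treatment of Dupin cyclides (see [HJ]). Besides (1), which is needed to define $D$, we use only textbook facts:

- the Weingarten and Codazzi equations;
- the theorems of Frobenius and Witt;
- the conformal invariance of $\beta$;
- the linear model of Möbius geometry, recalled next.

## 2. Spheres as quadratic polynomials

Let $\mathcal Q$ be the $(n+2)$-dimensional space of polynomials on $\mathbb R^n$ of the form

$$
s(z)=c+\langle v,z\rangle-\tfrac k2|z|^2,\qquad\text{with the Lorentz form}\quad (s,s)=|v|^2+2kc .
$$

Expanding gives $(s,s)=|\operatorname{grad}s(z)|^2+2k\,s(z)$ at every $z$. Hence

$$
(s,s')=\langle\operatorname{grad}s(z),\operatorname{grad}s'(z)\rangle\qquad\text{whenever } s(z)=s'(z)=0.\tag{2}
$$

We count $\infty$ as a zero of $s$ when $k=0$. If $(s,s)>0$, the zero set of $s$ is a hypersphere or a hyperplane.

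This is the classical model of Möbius geometry [HJ, Chapter 1]. Every linear isometry $L$ of $\mathcal Q$ induces a Möbius transformation of $\mathbb R^n\cup\{\infty\}$ that maps the zero set of each $s$ onto the zero set of $Ls$.

For a subspace $S\subset\mathcal Q$ and a point $z\in\mathbb R^n$, put

$$
N_zS=\{\operatorname{grad}s(z): s\in S,\ s(z)=0\}.
$$

This space consists of the normal vectors at $z$ of the spheres of $S$ through $z$. Möbius transformations preserve angles, so they respect this construction.

We identify tangent vectors of $M$ with their images under $df$, and write $\partial_X$ for the ordinary derivative of a vector-valued function on $M$. At a point of $M$, the elements of $\mathcal Q$ that vanish at $f$ are the polynomials

$$
[v,k]:=\langle v,z-f\rangle-\tfrac k2|z-f|^2\qquad(v\in\mathbb R^n,\ k\in\mathbb R).
$$

The gradient of $[v,k]$ at $f$ is $v$. If $v$ and $k$ are functions on $M$, the product rule gives

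$$
\partial_X[v,k]=[\partial_Xv+kX,\ \partial_Xk]-\langle v,X\rangle .\tag{3}
$$

In particular, the polynomial $\partial_X[v,k]$ takes the value $-\langle v,X\rangle$ at $f$.

## 3. Proof of the theorem

### Step 1. The Codazzi equation

*There is a section $\gamma$ of $E$ such that, for all sections $X$ of $D$ and $T$ of $E$,*

$$
(\nabla_XT)^D=-\langle\gamma,T\rangle X,\qquad \nabla^\perp_TH=0.\tag{4}
$$

Put $CX=-(\nabla_XT)^D$. Since $D$ is integrable, $C$ is the shape operator of its leaves in the direction $T$. So $C$ is symmetric and depends linearly and pointwise on $T$.

Let $X,Y\in D$. Since $\beta(T,\cdot)=0$, the Codazzi equation $(\nabla_T\alpha)(X,Y)=(\nabla_X\alpha)(T,Y)$ reads

$$
(\nabla_T\beta)(X,Y)+\langle X,Y\rangle\nabla_T^\perp H=\beta(CX,Y).\tag{5}
$$

The left side is symmetric in $X$ and $Y$. For orthonormal eigenvectors $e_1,e_2$ of $C$ with eigenvalues $\lambda_1,\lambda_2$, this gives $(\lambda_1-\lambda_2)\beta(e_1,e_2)=0$. By (1), $\lambda_1=\lambda_2$, which proves the first identity.

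The tensors $\beta$ and $\nabla_T\beta$ are trace-free and vanish on $E\times E$, so they are trace-free on $D$. As $C$ is scalar, the trace of (5) over $D$ gives $2\nabla_T^\perp H=0$.

### Step 2. Two families of spheres

For $\xi$ normal to $M$ and $T\in E$, set

$$
\hat\xi=[\xi,\langle H,\xi\rangle],\qquad \hat T=[T,\langle\gamma,T\rangle].
$$

The $\hat\xi$ form a subbundle $\mathcal U$ of $M\times\mathcal Q$; they are the mean curvature spheres. The $\hat T$ form a subbundle $\mathcal V$. By (2), $\mathcal U_q\perp\mathcal V_q$ at every $q\in M$.

*The distribution $E$ is integrable, $\mathcal U$ is constant along the leaves of $E$, and $\mathcal V$ is constant along the leaves of $D$.*

A subbundle is constant along a leaf if differentiation along the leaf preserves its sections. Indeed, the wedge product of a local frame then has derivative proportional to itself.

Define $B_\xi$ by $\langle B_\xi X,Y\rangle=\langle\beta(X,Y),\xi\rangle$. For any tangent vector $X$, the Weingarten equation and (3) give

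$$
\partial_X\hat\xi=\widehat{\nabla^\perp_X\xi}+[-B_\xi X,\ \langle\nabla_X^\perp H,\xi\rangle].\tag{6}
$$

If $X\in E$, the last term vanishes by (4). If $X\notin E$, some $B_\xi X$ is a nonzero tangent vector, and then the last term is not in $\mathcal U$. So $\partial_X$ preserves the sections of $\mathcal U$ exactly when $X$ is a section of $E$. This property is closed under Lie brackets. Thus $E$ is integrable, and $\mathcal U$ is constant along its leaves.

Now let $X\in D$, and put $P=[0,1]$. Since $\alpha(X,T)=0$, (4) gives $\partial_XT+\langle\gamma,T\rangle X\in E$. By (3),

$$
\partial_X\hat T\in\mathcal V\oplus\mathbb RP,\qquad \partial_XP=[X,0].
$$

In coordinates on a leaf of $D$, write $\partial_i\hat T=\hat T_i+c_iP$ with $T_i\in E$, for $i=1,2$. Then

$$
0=\partial_1\partial_2\hat T-\partial_2\partial_1\hat T\equiv[c_2\,\partial_1f-c_1\,\partial_2f,\ 0]\pmod{\mathcal V\oplus\mathbb RP}.
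$$

So $c_2\,\partial_1f-c_1\,\partial_2f$ lies in $D\cap E=0$. Hence $c_1=c_2=0$, and $\mathcal V$ is constant along the leaf.

### Step 3. The dimension count

Both distributions are integrable, so near a given point we may assume that $M=M_1\times M_2$, with connected factors tangent to $D$ and $E$ respectively. Define two fixed subspaces of $\mathcal Q$:

$$
U=\sum_{q\in M}\mathcal U_q,\qquad V=\sum_{q\in M}\mathcal V_q .
$$

*They have the following properties.*

*(a) $U=V^\perp$, $\dim U=p+3$ and $\dim V=m-1$.*

*(b) No point of $f(M)$ is a common zero of $U$, or a common zero of $V$.*

*(c) For every $q$, $N_{f(q)}V=E_q$ and $N_{f(q)}U=E_q^\perp$, the orthogonal complement in $\mathbb R^n$.*

By Step 2, for any two points $(q_1,q_2)$ and $(q_1',q_2')$,

$$
\mathcal U_{(q_1,q_2)}=\mathcal U_{(q_1,q_2')}\perp\mathcal V_{(q_1,q_2')}=\mathcal V_{(q_1',q_2')}.
$$

Hence $U\perp V$, and so $\dim U+\dim V\le n+2$.

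Being fixed subspaces, $U$ and $V$ contain all derivatives of the fields $\hat\xi$ and $\hat T$, respectively. Fix $q\in M$.

- The polynomials $\hat T\in V$ vanish at $f(q)$, and their gradients there fill $E_q$, which has dimension $m-2$. By (3), $\partial_T\hat T\in V$ takes the value $-|T|^2$ at $f(q)$, which is nonzero for $T\ne0$. So $\dim V\ge m-1$.

- By (6), the polynomials $\hat\xi,\partial_X\hat\xi\in U$ vanish at $f(q)$, with gradients $\xi$ and $\nabla_X^\perp\xi-B_\xi X$. By (1), these span $E_q^\perp$, which has dimension $p+2$. By (3), $\partial_Y\partial_X\hat\xi\in U$ takes the value $\langle\beta(X,Y),\xi\rangle$ at $f(q)$, which is nonzero for suitable $X,Y,\xi$. So $\dim U\ge p+3$.

The two nonzero values prove (b). Since $(m-1)+(p+3)=n+2$, both bounds are equalities, which proves (a). We have also shown that $N_{f(q)}V\supset E_q$ and $N_{f(q)}U\supset E_q^\perp$. By (2), $N_{f(q)}V\perp N_{f(q)}U$, which proves (c).

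### Step 4. The three cases

A subspace of Lorentz space is Lorentzian, degenerate or positive definite. By Witt's theorem, its type and dimension determine it up to an isometry of the whole space. If $V$ is Lorentzian, then $U=V^\perp$ is positive definite.

Apply a suitable isometry to $U$ and $V$, and the induced Möbius transformation to $f$. By (a), we reach one of the following normal forms, written in the coordinates $(x,y)$ of the corresponding row of the table in Section 1.

| | type of $V$ | normal form | at $(x,y)\in\Omega$ |
|---|---|---|---|
| (i) | Lorentzian | $U=\operatorname{span}\{x_1,\dots,x_{p+3}\}$ | $N_{(x,y)}U=\{(v,0):v\perp x\}=\Theta_*TQ_1$ |
| (ii) | degenerate | $V=\operatorname{span}\{1,y_1,\dots,y_{m-2}\}$ | $N_{(x,y)}V=0\times\mathbb R^{m-2}=\Theta_*TQ_2$ |
| (iii) | positive definite | $V=\operatorname{span}\{y_1,\dots,y_{m-1}\}$ | $N_{(x,y)}V=\{(0,v):v\perp y\}=\Theta_*TQ_2$ |

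In each row, the common zero set of the displayed subspace is the complement of $\Omega$ in $\mathbb R^n\cup\{\infty\}$. By (b), $f(M)\subset\Omega$, so we can write

$$
\Theta^{-1}\circ f=(u,w):M_1\times M_2\to Q_1\times Q_2 .
$$

By (c) and the last column, this map sends $E$ onto $TQ_2$. It is conformal, so it sends $D$ into $TQ_1$. Thus $u$ depends only on $M_1$ and is an immersion, while $w$ depends only on $M_2$ and is a local diffeomorphism. Using $w$ to identify $M_2$ locally with $Q_2$, we obtain

$$
f=\Theta\circ(u\times\mathrm{id}).
$$

It remains to show that $u$ is super-minimal. Let $\alpha'$, $H'$ and $\beta'$ be the second fundamental form, mean curvature vector and trace-free part for $u\times\mathrm{id}$ in the product metric. Then $\alpha'$ vanishes on $E$, and on $D$ it equals the second fundamental form $\alpha_u$ of $u$.

By conformal invariance, $\beta'$ has the form (1), with the same $D$ and $E$. For a unit vector $T\in E$ we get

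$$
H'=\alpha'(T,T)-\beta'(T,T)=0 .
$$

Hence $\alpha_u=\beta'|_{D\times D}$. By (1), $u$ is minimal and its curvature ellipses are circles. $\blacksquare$

## References

[DDVV] P. J. De Smet, F. Dillen, L. Verstraelen, L. Vrancken, *A pointwise inequality in submanifold theory*, Arch. Math. (Brno) 35 (1999), 115–128.

[DFT] M. Dajczer, L. A. Florit, R. Tojeiro, *On a class of submanifolds carrying an extrinsic totally umbilical foliation*, Israel J. Math. 125 (2001), 203–220.

[GT] J. Ge, Z. Tang, *A proof of the DDVV conjecture and its equality case*, Pacific J. Math. 237 (2008), 87–95.

[HJ] U. Hertrich-Jeromin, *Introduction to Möbius Differential Geometry*, London Math. Soc. Lecture Note Series 300, Cambridge University Press, 2003.

[LMW] T. Li, X. Ma, C. Wang, *Wintgen ideal submanifolds with a low-dimensional integrable distribution (I)*, arXiv:1301.4742. Expanded version in Front. Math. China 10 (2015).

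[Lu] Z. Lu, *Normal scalar curvature conjecture and its applications*, J. Funct. Anal. 261 (2011), 1284–1308.

[M] J. D. Moore, *Isometric immersions of Riemannian products*, J. Differential Geom. 5 (1971), 159–168.

[MX] X. Ma, Z. Xie, *The Möbius geometry of Wintgen ideal submanifolds*, arXiv:1404.1440.

[T] R. Tojeiro, *Isothermic submanifolds of Euclidean space*, J. Reine Angew. Math. 598 (2006), 1–24; arXiv:math/0401020.

[XLMW] Z. Xie, T. Li, X. Ma, C. Wang, *Wintgen ideal submanifolds: reduction theorems and a coarse classification*, Ann. Global Anal. Geom. 53 (2018), 377–403.
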